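# Sampling Overlapping Pulse Streams at the Rate of Innovation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stream with at most $L$ pulses of known shape in each window of length $T$ has rate of innovation $2L/T$. Gedalyahu, Tur and Eldar attained this rate with a bank of mixers and integrators. They assumed that no pulse crosses a window boundary and that the pulse spectrum is nonzero at $2L$ consecutive harmonics. We determine what remains true without these assumptions. For streams that have a first pulse, both can be dropped: for every time-limited pulse, $2L$ channels of the same architecture give exact recovery, whatever the delays, amplitudes and overlaps. For two-sided streams the corresponding statement is false for every such pulse and every periodic scheme with time-limited kernels. Any higher rate is attained by a single time-limited filter, stably if the spectrum has a zero-free band of width $4\pi L/T$. The least number of channels is then exactly $2L+1$. Finally, time-varying waveforms recover bounded two-sided streams at exactly the rate of innovation whenever the analog signal itself determines the stream.

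## I. Introduction

The number of samples needed to describe an analog signal depends on what is known about it in advance. For a stream of pulses of known shape, bandwidth is a poor guide, since each pulse carries only a delay and an amplitude. Vetterli, Marziliano and Blu [2] proposed to measure such signals by their rate of innovation, the number of free parameters per unit time, and attained this rate for periodic streams.

Infinite aperiodic streams are harder, because they must be divided into finite problems. The time-limited kernels of [3] do this at a rate that grows quadratically with the number of pulses per window. The method of [4] needs silent gaps between bursts. The multichannel scheme of [5] is restricted to Diracs, and that of [6] to delays which repeat in every period.

The closest result to ours is due to Gedalyahu, Tur and Eldar [1, Theorem 2]. They multiply the signal by $2L$ waveforms and integrate over consecutive windows of length $T$. This recovers streams with at most $L$ pulses per window under two hypotheses:

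- **Confinement:** every pulse lies entirely inside one window.
- **Spectral condition:** the pulse spectrum is nonzero at $2L$ consecutive multiples of $2\pi/T$.

Confinement excludes pulses longer than $T$. Even for short pulses, it forbids a range of delays next to every window boundary. One would like the same theorem with neither hypothesis. We are not aware of such a result, or of an obstruction to it, in the later literature.

Our first contribution proves this statement for one-sided streams, meaning those with a first pulse, whose time need not be known (Theorem 1). The architecture and the number of channels are those of [1]. Only the waveforms change. They are designed so that a pulse cut off by the end of a window still contributes a complex sinusoid to the samples.

Our second contribution disproves the statement for two-sided streams (Theorem 2). No periodic scheme with time-limited kernels works at rate $2L/T$, and none is uniformly stable even on finite streams. We then show that both ways around this obstruction succeed. One may raise the rate by an arbitrarily small amount (Theorem 3). One may also keep the rate at $2L/T$ and give up periodicity (Theorem 4).

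Section II treats one-sided streams, and Section III treats periodic sampling of two-sided streams. Time-varying schemes are constructed in Section IV. Section V discusses earlier work and the origin of the tools we use.

## II. One-Sided Streams of Pulses

### A. Problem Formulation

We write $H(\omega)=\int h(t)e^{-j\omega t}dt$ for the continuous-time Fourier transform (CTFT), and $\langle v,f\rangle=\int vf$, without conjugation. Smooth functions of compact support form the class $C_c^\infty$. Results are stated for general $T$, while all derivations use $T=1$.

The pulse $h$ is a nonzero function in $L_2$, and the smallest interval containing its support is $[0,W]$. Thus a delay marks the onset of a pulse. The duration $W$ is finite but otherwise arbitrary. Let $I_m=[mT,(m+1)T)$. A *stream* and its *signal* are

$$
\mu=\sum_{m\in\mathbb Z}\sum_{l=1}^{L}a_{ml}\,\delta_{t_{ml}},\qquad x=h*\mu,\qquad t_{ml}\in I_m,\quad a_{ml}\in\mathbb C. \tag{1}
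$$

Amplitudes may vanish. To recover a stream is to determine the measure $\mu$, and hence also $x$. The stream is *one-sided* if $a_{ml}=0$ for all $m$ below some unknown index. Note that every measure with at most $2L$ atoms in each window is a difference of two streams.

A *scheme* is a countable family of samples $\langle x,\sigma_n\rangle$ with compactly supported kernels $\sigma_n\in L_2$. Its *rate* is

$$
\limsup_{t\to\infty}\frac{1}{2t}\,\#\{n:\ \operatorname{supp}\sigma_n\text{ meets }[-t,t]\}. \tag{2}
$$

A rate below $2L/T$ never suffices, by the usual dimension count [10]. Fix $2L$ distinct delays in each of $2N$ windows centered at the origin. For large $N$, the $4LN$ amplitudes affect fewer than $4LN$ samples. Some nonzero choice of amplitudes therefore gives zero samples. Its signal is nonzero, since $H$ has only isolated zeros.

The architecture of [1], with $2L$ channels, takes the samples

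$$
c_k[m]=\int_{I_m}x(t)\,s_k(t-mT)\,dt,\qquad k=1,\dots,2L. \tag{3}
$$

Our aim in this section is to choose the waveforms $s_k$.

### B. Relation to Sums of Complex Sinusoids

Write $s_k(t)=q_k(1-t)$, where $q_k$ vanishes for $t<0$. A unit pulse with delay $m+\tau$, $0\le\tau<1$, contributes to $c_k[m]$ the value

$$
\int_0^{1-\tau}h(v)\,q_k(1-\tau-v)\,dv=(h*q_k)(1-\tau). \tag{4}
$$

This holds whether or not the pulse ends inside the window.

If $q_k$ is a sinusoid, then $h*q_k$ is that sinusoid times an envelope which depends on $k$. This dependence destroys the structure needed for spectral estimation. We therefore look for waveforms that produce a common envelope.

Let $\omega_k=2\pi(k-L-\tfrac12)$ and $h_k(t)=e^{-j\omega_kt}h(t)$. For $\lambda\in\mathbb C$, let $e_\lambda(t)=e^{\lambda t}$ for $t\ge0$ and $e_\lambda(t)=0$ otherwise. Define

$$
g=h_1*\cdots*h_{2L},\qquad \chi=g*e_\lambda,
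$$

$$
q_k(t)=e^{j\omega_kt}\,\big(e_\lambda*h_1*\cdots*h_{k-1}*h_{k+1}*\cdots*h_{2L}\big)(t). \tag{5}
$$

Each $q_k$ is continuous. Multiplication by an exponential distributes over convolution, and $h=e^{j\omega_kt}h_k$. Hence the pulse itself supplies the factor omitted in (5), and

$$
(h*q_k)(t)=e^{j\omega_kt}\chi(t),\qquad k=1,\dots,2L. \tag{6}
$$

### C. Choosing the Envelope

No pulse will be lost if $\chi$ has no zero in $(0,1]$. We show that this holds for almost every $\lambda$.

Titchmarsh's convolution theorem [11] states that
$$\inf\operatorname{supp}(f_1*f_2)=\inf\operatorname{supp}f_1+\inf\operatorname{supp}f_2$$
for locally integrable functions vanishing on the negative axis. Thus $\inf\operatorname{supp}g=0$. Moreover $g$ is continuous, being a convolution of at least two $L_2$ functions. Write

$$
\chi(t)=e^{\lambda t}F(t,\lambda),\qquad F(t,\lambda)=\int_0^t g(v)e^{-\lambda v}dv .
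$$

For each $t>0$, the function $F(t,\cdot)$ is entire. It is not identically zero, by uniqueness of the Fourier transform. Every zero of $F$ with $t>0$ therefore belongs to one of the sets

$$
Z_i=\{(t,\lambda):\ t>0,\ \ \partial_\lambda^iF=0,\ \ \partial_\lambda^{i+1}F\neq0\},\qquad i\ge0 .
$$

The function $\partial_\lambda^iF$ is continuously differentiable in $(t,\lambda)$ and holomorphic in $\lambda$. By the implicit function theorem, $Z_i$ is covered by countably many graphs of $C^1$ curves $t\mapsto\lambda(t)$. A $C^1$ curve has zero area in the $\lambda$-plane. Consequently, for almost every $\lambda\in\mathbb C$,

$$
\chi(t)\neq0\quad\text{for all }t>0. \tag{7}
$$

We fix such a $\lambda$.

### D. Sequential Recovery

Suppose that the pulses with delays before $I_m$ are known. Subtract their contributions from $c_k[m]$, and call the result $\tilde c_k[m]$. Pulses with delays after $I_m$ contribute nothing. Merge coinciding delays and put $\tau_l=t_{ml}-m$. By (4) and (6),

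$$
e^{-j\omega_k}\tilde c_k[m]=\sum_{l}b_l z_l^{\,k-1},\qquad z_l=e^{-j2\pi\tau_l},\quad b_l=a_{ml}\,\chi(1-\tau_l)\,e^{-j\omega_1\tau_l}. \tag{8}
$$

The $z_l$ are distinct, and by (7), $b_l=0$ only if $a_{ml}=0$.

These $2L$ numbers determine the nonzero $b_l$ and the corresponding $z_l$. Indeed, two different solutions would give a linear dependence among at most $2L$ columns of a Vandermonde matrix with $2L$ rows and distinct nodes. The solution can be computed by the annihilating filter [2]. We then read off $\tau_l$ and $a_{ml}$ from (8).

For a one-sided stream, all samples vanish before the first occupied window. By (8), the sample vector of that window is nonzero. The decoder can therefore start at the first nonzero sample vector and proceed by induction. If no pulse leaves its window, there is nothing to subtract, and each window can be decoded separately.

We have proved the following theorem.

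**Theorem 1.** *For every pulse $h$ and every $L$, there are $2L$ continuous waveforms on $[0,T]$ such that the samples (3) determine every one-sided stream (1). No condition is imposed on the delays, the amplitudes, the duration of the pulse or its spectrum. The pulses with delays in $I_m$ are recovered at the end of $I_m$. The rate $2L/T$ is the least possible.*

*The same waveforms recover every two-sided stream in which no pulse leaves its window.*

The last sentence is the recovery statement of [1, Theorem 2] for $L_2$ pulses, with the spectral condition removed. The construction uses $h$ only on $[0,T]$. The recovery statement for one-sided streams thus holds also for locally square-integrable pulses with an infinite tail.

### E. Real Waveforms

Suppose that $h$ is real and has one sign on some interval $(0,\varepsilon)$. Then the waveforms can be taken real, with no additional channel.

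Conjugation permutes the $h_k$, so $g$ is real. It follows that $g(t)$ is the integral of $\prod_kh(v_k)\cos(\sum_k\omega_kv_k)$ over the simplex $v_k\ge0$, $\sum_kv_k=t$. Hence $g\ge0$ on $[0,\delta]$, where $\delta=\min(\varepsilon,1/(4L))$. For $\lambda>0$ this gives $F(t,\lambda)>0$ on $(0,\delta]$. On $[\delta,1]$ we have

$$
F(t,\lambda)\ge e^{-\lambda\delta/2}\int_0^{\delta/2}g-e^{-\lambda\delta}\int_0^1|g|,
$$

which is positive for large $\lambda$. With such a $\lambda$, the envelope has no zero in $(0,1]$ and $q_{2L+1-k}=\overline{q_k}$. The real and imaginary parts of $s_1,\dots,s_L$ are then an equivalent set of $2L$ real waveforms.

## III. Two-Sided Streams of Pulses

### A. General Model

We now allow pulses arbitrarily far in the past. We also allow $t_{ml}$ to equal the right endpoint of $I_m$, which makes the model closed under limits. The counterexamples below do not use this extra freedom.

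A stream is *bounded* if $\sup|a_{ml}|<\infty$. We call $h$ *identifiable* if distinct bounded streams have distinct signals. This is clearly necessary for the recovery of all bounded streams by any method, and it can fail. For a rectangular pulse with $W\ge T/L$, all translates of the stream $\sum_n\delta_{nW}$ have the same constant signal.

To discuss stability we need a distance which remains meaningful when delays collide. Put $M=2L$. Let $\mathcal F_m$ consist of the $f\in C_c^\infty$ supported in $[m-1,m+1]$ with $|f^{(i)}|\le1$ for $0\le i<4M$. For a difference $\nu$ of two bounded streams, define

$$
\|\nu\|=\sup_{m\in\mathbb Z}\ \sup_{f\in\mathcal F_m}\Big|\int f\,d\nu\Big|<\infty. \tag{9}
$$

Suppose that each of the two streams has separated delays and amplitudes bounded away from zero. Then a small value of (9) bounds the errors in the delays and amplitudes linearly. To see this, test against a narrow bump at a delay $t_0$, and against $(t-t_0)$ times that bump.

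A scheme is *periodic*, with period $P$ and $p$ channels, if its samples are

$$
c_i[m]=\int x(t)\,s_i(t-mP)\,dt,\qquad i=1,\dots,p, \tag{10}
$$

where the $s_i\in L_2$ have compact supports of any length. Its rate is $p/P$. This class contains (3) and all uniformly sampled banks of time-limited filters.

### B. An Obstruction at the Rate of Innovation

Consider (10) with $p/P\le2L$. A unit pulse at $\tau$ contributes $\varphi_i(\tau-mP)$ to $c_i[m]$, where $\varphi_i(\tau)=\int h(t-\tau)s_i(t)dt$. The functions $\varphi_i$ are continuous and compactly supported. For $z\ne0$, define their Zak transforms

$$
Z_i(\tau,z)=\sum_n\varphi_i(\tau+nP)z^n,\qquad\text{so that}\qquad Z_i(\tau+P,z)=z^{-1}Z_i(\tau,z).
$$

Let $\delta=P/p$. Let $A(\theta,z)$ be the determinant of the matrix with entries $Z_i(\theta+l\delta,z)$, for $1\le i\le p$ and $0\le l<p$. Increasing $\theta$ by $\delta$ permutes the columns cyclically and multiplies one of them by $z^{-1}$. Thus

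$$
A(\delta,z)=(-1)^{p-1}z^{-1}A(0,z). \tag{11}
$$

Fix $\rho>0$. If $A$ had no zero with $0\le\theta\le\delta$ and $|z|=\rho$, the winding number of $A(\theta,\cdot)$ along this circle would not depend on $\theta$. This contradicts (11). Hence there are $\theta$, a point $z$ with $|z|=\rho$, and a nonzero vector $(\alpha_l)$ such that $\sum_l\alpha_lZ_i(\theta+l\delta,z)=0$ for every $i$. The measure

$$
\nu=\sum_{n\in\mathbb Z}\sum_{l=0}^{p-1}\alpha_lz^n\,\delta_{\theta+l\delta+nP} \tag{12}
$$

has samples $c_i[m]=z^m\sum_l\alpha_lZ_i(\theta+l\delta,z)=0$. Taking alternate points of its lattice, we can write $\nu=\mu-\mu'$, where each of the two streams has spacing $2\delta\ge1/L$.

We next check when the two signals differ. Write $z=e^{j\zeta P}$ with $\zeta\in\mathbb C$. The function $e^{-j\zeta t}(h*\nu)(t)$ is $P$-periodic. With $\zeta_k=\zeta+2\pi k/P$, its Fourier coefficients are

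$$
\frac1P\,H(\zeta_k)\sum_{l=0}^{p-1}\alpha_le^{-j\zeta_k(\theta+l\delta)} .
$$

The sum is nonzero for some $k$, because the discrete Fourier transform is invertible. All the $\zeta_k$ lie on a horizontal line determined by $\rho$, and the entire function $H$ has countably many zeros. Hence $h*\nu\ne0$ for all but countably many $\rho$.

Finally, take $\rho=1$ and multiply $\nu$ by $w_N(t)=\max(0,1-|t|/N)$. The result has finitely many atoms. Its samples are

$$
\int\varphi_i(t-mP)\,\big(w_N(t)-w_N(mP)\big)\,d\nu(t)=O(1/N),
$$

uniformly in $m$. On the other hand, $\|w_N\nu\|$ stays bounded away from zero as $N\to\infty$.

These facts are collected in the next theorem.

**Theorem 2.** *Let $h$ be any pulse, and consider any periodic scheme of rate at most $2L/T$.*

1. *For every $\rho>0$ there are two distinct streams with the same samples. Each has delays at least $T/L$ apart, and amplitude $O(\rho^{t/P})$ at time $t$. In particular, the scheme does not determine all bounded streams.*
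2. *The two signals differ for all but countably many $\rho$. They differ for $\rho=1$ if $h$ is identifiable.*
3. *No inequality $\|\mu-\mu'\|\le C\sup_{i,m}|c_i[m]-c_i'[m]|$ holds, even for streams with finitely many pulses.*

The third part shows that the lack of a uniform noise bound in Theorem 1 is unavoidable.

For the architecture (3), the failure occurs even with rapidly decaying amplitudes. Let $W<1$, take (12) with $\rho>1$, and delete the atoms at $t\ge0$. All sample vectors except that of $I_0$ remain zero. Now fix $2L$ distinct delays in $[0,1-W]$. Pulses placed there affect only the samples of $I_0$, through a $2L\times2L$ matrix. If this matrix is invertible, choose their amplitudes to cancel the remaining samples. If it is singular, discard the old atoms and use a null vector.

In both cases we obtain a nonzero measure with summable amplitudes, at most $2L$ atoms per window, and zero samples. Its Fourier transform is continuous and not identically zero, so its signal is nonzero. This gives the following.

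**Corollary 1.** *Let $W<T$ and $\rho>1$. For every choice of the $2L$ waveforms in (3), two different signals have the same samples. Their streams may be taken to have a last pulse and amplitudes $O(\rho^{t/T})$ as $t\to-\infty$.*

Thus the first pulse required in Theorem 1 cannot be replaced by exponential decay in the past.

### C. Sampling Above the Rate of Innovation

We say that $h$ satisfies the *band condition* if $H$ has no zero in some closed real interval of length $4\pi L/T$. Assume this, let $\omega_c$ be the center of the interval, and fix $0<\Delta<1/M$.

Choose $0<\varepsilon<1$ so small that

$$
J_0=[\omega_c-\beta,\ \omega_c+\beta],\qquad \beta=\pi M+(4M+1)\varepsilon,
$$

lies in the interior of a closed interval $J_1$ of length less than $2\pi/\Delta$ on which $H\neq0$. Let $\psi$ be a function whose CTFT $\Psi$ is smooth, supported in $J_1$, and equal to one on $J_0$.

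Let $\nu$ be a difference of two bounded streams. It is carried by nodes $t_{m1},\dots,t_{mM}\in[m,m+1]$, $m\in\mathbb Z$, which may coincide. Constants below do not depend on $\nu$ or on these nodes. The argument has three steps.

*1) A function vanishing at the distant nodes.* Fix $l$. For $m\ge2$, put $u_m=t_{ml}$ and $v_m=-t_{-m-1,l}$. Both lie in $[m,m+1]$. Define

$$
G_l(z)=\prod_{m\ge2}\Big(1-\frac z{u_m}\Big)\Big(1+\frac z{v_m}\Big).
$$

Since $|1/u_m-1/v_m|\le m^{-2}$, the $m$th factor differs from one by at most $(|z|+|z|^2)/m^2$. The product formula for $\sinh$ then gives

$$
|G_l(z)|\le e^{\pi(|z|+1)},\qquad\text{and}\qquad G_l(t)\ge\prod_{m\ge2}(1-2m^{-2})>0\ \text{ for }-1\le t\le1. \tag{13}
$$

We claim that $G_l$ is also uniformly bounded on the real line. Let $t\ge2$ and $n=\lfloor t\rfloor$. For $2\le m\le n$, the $m$th factor has modulus at most $(n+1-m)(n+1+m)/m^2$. For $m>n$, it is positive and at most

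$$
\Big(1-\frac t{m+1}\Big)\Big(1+\frac tm\Big)=1-\frac{t(t-1)}{m(m+1)}\le\frac{(m+1-n)(m+n)}{m(m+1)} .
$$

Multiplying these bounds yields

$$
|G_l(t)|\le\frac{(n-1)!\,(2n+1)!}{(n+2)!\,(n!)^2}\cdot\frac{n!\,(n+1)!}{(2n)!}=\frac{2n+1}{n(n+2)}<1 .
$$

The range $t\le-2$ is symmetric, and (13) covers $|t|\le2$. This proves the claim.

*2) Bandlimited interpolation.* Let

$$
G(z)=e^{-j\omega_cz}\Big(\frac{\sin\varepsilon z}{\varepsilon z}\Big)^{4M+1}\prod_{l=1}^MG_l(z),
$$

and let $f\in\mathcal F_0$. Extend $f/G$ by zero outside $[-1,1]$. By (13) and Cauchy's estimates, its derivatives of order less than $4M$ are bounded by a constant.

Let $q$ be the polynomial of least degree that interpolates $f/G$ at the distinct nodes $t_{ml}$ with $-2\le m\le1$. There are at most $4M$ of these. A divided difference of order $i$ is bounded by the supremum of the $i$th derivative divided by $i!$. Newton's formula therefore gives $|q(t)|\le C(1+|t|)^{4M-1}$, however close the nodes are.

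The function $f^\sharp=qG$ agrees with $f$ at these nodes. At all other nodes both functions vanish. Furthermore, $|f^\sharp(t)|\le C/(1+t^2)$ on the real line, and $e^{j\omega_cz}f^\sharp(z)$ has exponential type at most $\beta$. By the Paley–Wiener theorem, $f^\sharp$ is a superposition of the exponentials $e^{-j\omega t}$ with $\omega\in J_0$.

For such $\omega$, Poisson summation gives $e^{-j\omega t}=\Delta\sum_ne^{-j\omega n\Delta}\psi(n\Delta-t)$. Hence $f^\sharp(t)=\Delta\sum_nf^\sharp(n\Delta)\psi(n\Delta-t)$. We integrate against $\nu$, and repeat the construction after a translation by any integer $m$. For every $f\in\mathcal F_m$ this gives

$$
\int f\,d\nu=\sum_n\gamma_n\,(\psi*\nu)(n\Delta),\qquad|\gamma_n|\le\frac{C}{1+(n\Delta-m)^2}. \tag{14}
$$

In particular, $\sum_n|\gamma_n|\le B$ for a constant $B$.

*3) Passing to a time-limited filter.* For a smooth function $\eta$, put $N(\eta)=\sum_{i=0}^{4M}\|\eta^{(i)}\|_{L_1}$. Decompose $\eta(t-\cdot)$ by a partition of unity subordinate to the intervals $(m-1,m+1)$. On each interval, bound its first $4M-1$ derivatives by the local $L_1$ norms of its first $4M$ derivatives, and likewise for the function itself. Summing over $m$ gives

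$$
\sup_t|(\eta*\nu)(t)|\le C\,N(\eta)\,\|\nu\|. \tag{15}
$$

Apply (15) with $\eta=\psi$. It shows that, for $R$ large enough, the terms of (14) with $|n\Delta-m|>R$ contribute at most $\|\nu\|/4$.

The function with CTFT $\Psi/H$ is a Schwartz function, and its convolution with $h$ is $\psi$. A sufficiently wide smooth truncation $s\in C_c^\infty$ of it makes $N(s*h-\psi)$ as small as we wish. By (15), we can arrange that $|(s*h*\nu)-(\psi*\nu)|\le\|\nu\|/(4B)$ everywhere. Substituting in the remaining terms of (14), we obtain a local estimate.

**Proposition 1.** *Let $T=1$, let $h$ satisfy the band condition, and let $0<\Delta<1/(2L)$. There are $s\in C_c^\infty$ and constants $B,R$ such that*

$$
\Big|\int f\,d\nu\Big|\le B\max_{|n\Delta-m|\le R}|(s*h*\nu)(n\Delta)|+\tfrac12\|\nu\| \tag{16}
$$

*for every difference $\nu$ of bounded streams, every $m\in\mathbb Z$ and every $f\in\mathcal F_m$.*

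Taking the supremum over $m$ and $f$ gives $\|\nu\|\le2B\sup_n|(s*h*\nu)(n\Delta)|$.

### D. Pulses with Spectral Zeros

Now let $h$ be arbitrary. Let $\xi_1,\dots,\xi_r$ be the zeros of $H$ in $[-2\pi L,2\pi L]$, listed with multiplicity, and write $D=d/dt$.

If $H(\xi)=0$, the function $e^{j\xi t}\int_{-\infty}^th(v)e^{-j\xi v}dv$ is supported in $[0,W]$, and $D-j\xi$ maps it to $h$. Repeating this step gives

$$
h=\mathcal P(D)h_\circ,\qquad\mathcal P(D)=\prod_{i=1}^r(D-j\xi_i), \tag{17}
$$

where $h_\circ$ is time-limited and satisfies the band condition.

Let $s_\circ$ be the filter that Proposition 1 provides for $h_\circ$. Let $b_i(t)=e^{j\xi_it}$ on $[0,\Delta]$, with $b_i=0$ elsewhere, and put $s=s_\circ*b_1*\cdots*b_r$. We have $(D-j\xi_i)b_i=\delta_0-e^{j\xi_i\Delta}\delta_\Delta$. The sequence $(s*h*\nu)(n\Delta)$ is therefore obtained from

$$
d[n]=(s_\circ*h_\circ*\nu)(n\Delta)
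$$

by applying the $r$ difference operators $d[n]\mapsto d[n]-e^{j\xi_i\Delta}d[n-1]$.

Suppose that the amplitudes of $\nu$ tend to zero in the past. Then $d[n]\to0$ as $n\to-\infty$. Each difference operator preserves this property. It is also injective on such sequences, because a sequence in its kernel has constant modulus. Zero samples thus imply $d=0$, and Proposition 1 gives $\nu=0$.

We state the two conclusions together.

**Theorem 3.** *Let $0<\Delta<T/(2L)$.*

1. *If $h$ satisfies the band condition, there are a filter $s\in C_c^\infty$ and a constant $C$ such that all bounded streams $\mu,\mu'$, with signals $x,x'$, obey*
$$
\|\mu-\mu'\|\le C\sup_n|(s*x)(n\Delta)-(s*x')(n\Delta)| .
$$
2. *For every pulse $h$, there is a filter $s\in C_c^\infty$ whose samples $(s*x)(n\Delta)$ distinguish all bounded streams with amplitudes tending to zero in the past. This includes all streams with square-summable amplitudes.*

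The choice $\Delta=T/(2L+1)$ is a periodic scheme with period $T$ and $2L+1$ channels. Combining this with Theorem 2 gives an exact count.

**Corollary 2.** *Under the band condition, the least number of channels of a scheme with period $T$ that determines all bounded streams is $2L+1$. With this number of channels, recovery is stable.*

A rectangular pulse satisfies the band condition when $W<T/L$. By Section III-A, these are all the identifiable rectangular pulses.

The kernels in Theorem 3 overlap in time, but the nonoverlapping integrators of [1] can also be used if their window is lengthened. Cut the kernels at the multiples of $N\Delta$. Each window meets $N+O(1)$ kernels, and every original sample is a sum of the resulting integrals. For large $N$ and $\Delta$ close to $T/(2L)$, the rate is arbitrarily close to $2L/T$.

## IV. Time-Varying Modulation Waveforms

Theorem 2 relies on periodicity. We now show that the rate $2L/T$ can be attained without it, for every identifiable pulse. We use the factorization (17). For a difference $\nu=\mu-\mu'$ of bounded streams, put $v=h_\circ*\nu$, so that $h*\nu=\mathcal P(D)v$.

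### A. Vanishing Oversampling

We first construct measurements of $v$. Apply Proposition 1 to $h_\circ$ with $\Delta_i=1/(2L+1/i)$, for $i\ge1$. This gives filters $s_i$ and radii $R_i$. Enlarge $R_i$ so that $R_i\ge1$ and $\operatorname{supp}s_i\subset[-R_i,R_i]$. Set $r_1=0$, and for $i\ge2$ choose

$$
r_i\ge r_{i-1}+2R_i,\qquad r_i\ge i\,(R_1+\cdots+R_{i+1}).
$$

Let $\Sigma$ be the family of functions $s_i(n\Delta_i-t)$ with $r_i-R_i\le|n\Delta_i|\le r_{i+1}+R_i$. We call $n\Delta_i$ the *center* of such a function.

If $r_i\le t<r_{i+1}$, only the first $i+1$ filters have centers in $[-t,t]$. The overlaps between their ranges account for $O(R_1+\cdots+R_{i+1})=o(t)$ centers. The total number of centers in $[-t,t]$ is therefore $4Lt+o(t)$. Also, a function with center $t$ is supported within distance $o(|t|)$ of $t$.

Every integer $m$ satisfies $r_i\le|m|\le r_{i+1}$ for some $i$. All the samples appearing in (16) for this $m$ and this $i$ then come from $\Sigma$. Consequently,

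$$
\langle v,\sigma\rangle=0\ \text{ for all }\sigma\in\Sigma\quad\Longrightarrow\quad\|\nu\|\le\tfrac12\|\nu\|\quad\Longrightarrow\quad\nu=0. \tag{18}
$$

If $r=0$ in (17), the construction is complete. We assume from now on that $r\ge1$.

### B. Removing the Spectral Zeros

Let $E$ be the $r$-dimensional space of exponential polynomials annihilated by $\mathcal P(D)$. Suppose that $f\in C_c^\infty$ satisfies $\langle e,f\rangle=0$ for all $e\in E$. Consider the solution of $\mathcal P(-D)\tilde f=f$ that vanishes to the left of the support of $f$. By variation of constants, it also vanishes to the right of that support. Hence

$$
\langle v,f\rangle=\langle h*\nu,\tilde f\rangle . \tag{19}
$$

Thus any measurement of $v$ which annihilates $E$ can be realized as a sample of the signal, with a kernel supported in the same interval.

Choose $\phi_1,\dots,\phi_r\in C_c^\infty$, supported in $[0,1]$, such that $e\mapsto(\langle e,\phi_i\rangle)_{i\le r}$ is invertible on $E$. Put $n_k=k|k|$ for $k\in\mathbb Z$. Since $E$ is invariant under translations, there is a unique $e_k\in E$ with

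$$
\langle v-e_k,\phi_i(\cdot-n_k)\rangle=0,\qquad i=1,\dots,r. \tag{20}
$$

It depends linearly on $v$, and it equals $v$ when $v\in E$.

Fix also functions $f_i\in C_c^\infty$, $i\ge1$, supported in $[-i,i]$, such that a locally integrable function orthogonal to all of them is zero. The scheme consists of three kinds of measurements:

- **(a)** $\langle v-e_k,\phi_i(\cdot-n_{k+1})\rangle$, for $k\in\mathbb Z$ and $i\le r$.
- **(b)** $\langle v-e_k,\sigma\rangle$, for $\sigma\in\Sigma$, where $n_k$ is a point nearest to the center of $\sigma$.
- **(c)** $\langle h*\nu,f_i(\cdot-n_k)\rangle$, for $k\ge1$ and $i\le\sqrt k$.

Measurements (a) and (b) are given by test functions in $C_c^\infty$ and annihilate $E$. By (19), they are samples of the signal.

Consecutive points $n_k$ near time $t$ are $O(\sqrt{|t|})$ apart. Every kernel located at time $t$ is therefore still supported within $o(|t|)$ of $t$. In $[-t,t]$, the three kinds number $O(t^{1/2})$, $4Lt+o(t)$ and $O(t^{3/4})$, respectively. The rate (2) is exactly $2L$.

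### C. Uniqueness

Suppose that $h$ is identifiable and that all these measurements of $\nu$ vanish. By (a), all the $e_k$ equal a single $e\in E$. By (b), $\langle v,\sigma\rangle=\langle e,\sigma\rangle$ for every $\sigma\in\Sigma$. In view of (18), it remains to prove that $e=0$.

Translate $\mu$ and $\mu'$ by the integers $-n_k$, with $k\to\infty$. The amplitudes are bounded, and the delays range over closed windows. A diagonal argument gives a subsequence along which every amplitude and delay converges. The limits are bounded streams $\mu_\infty$ and $\mu_\infty'$.

The contribution of a pulse to a sample is a continuous, compactly supported function of its delay. We may therefore pass to the limit in (c), obtaining

$$
\langle h*(\mu_\infty-\mu_\infty'),f_i\rangle=0\quad\text{for every }i .
$$

The two limit streams thus have the same signal. Identifiability gives $\mu_\infty=\mu_\infty'$.

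It follows that $\langle v,\phi_i(\cdot-n_k)\rangle\to0$ along the subsequence. By (20), $e(\cdot+n_k)\to0$ in $E$. If $e\ne0$, take a frequency $\xi$ present in $e$, and let $c\,t^de^{j\xi t}$ be its term of highest degree. The coefficient of $t^de^{j\xi t}$ in $e(t+n_k)$ is $c\,e^{j\xi n_k}$. Since $\xi$ is real, this has constant nonzero modulus, a contradiction. Hence $e=0$ and $\nu=0$.

Identifiability is also necessary, so we arrive at a characterization.

**Theorem 4.** *For a pulse $h$, the following are equivalent.*

1. *The analog signal determines every bounded stream.*
2. *Some scheme of rate exactly $2L/T$ determines every bounded stream.*

*The kernels can be chosen smooth, with those located at time $t$ having duration $o(|t|)$. No such scheme is periodic, and no scheme of lower rate exists.*

## V. Related Work

### A. Multichannel and Sequential Schemes

The architecture (3) is that of [1], and the reduction to a sum of complex sinusoids follows [1], [2]. Processing an infinite stream piece by piece also appears in [3], [7]. The new step in Theorem 1 is the identity (6), together with the nonvanishing property (7).

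The convolution of modulated copies in (5) resembles the construction of exponential splines [12], which underlies the kernels of [3]. There the factors are modulated boxes. Here they are modulated copies of the pulse, and each channel omits one of them.

The waveforms of [1] are trigonometric polynomials, which are convenient in hardware and behave well in the noise experiments reported there. Ours depend on the pulse and need not be trigonometric polynomials.

### B. General Recovery Principles

Michaeli and Eldar [8] recover finitely many parameters from the minimal number of samples, assuming that the sampling map satisfies a stability condition. Sun [9] identifies infinitely many delays from approximate prior values, assuming that the linearized problem is stable. Our results construct the sampling maps and give global uniqueness without prior estimates of the delays.

### C. Density Theorems

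The principle that ideal lowpass data determine a sufficiently sparse measure goes back to Beurling's interpolation theorem [14] and to Donoho's work on superresolution on a lattice [15]. The first part of Theorem 3 rests on this principle. Its additional content is the time-limited filter and an estimate that is uniform over arbitrary, possibly colliding, delays.

The winding-number argument in Section III-B is a determinant version of the classical proof that a continuous Zak transform has a zero [13, Ch. 8]. That fact underlies Balian–Low theorems. Vlačić, Aubel and Bölcskei [16] prove a related strict density inequality for stable identification of delay–Doppler channels from an analog response. Theorem 2 uses the continuity of the $\varphi_i$. It does not apply to ideal Diracs, for which integration over a window yields discontinuous kernels.

## VI. Conclusion

For streams with a first pulse, the rate of innovation is attained by $2L$ mixers and integrators, with no restriction on the time-limited pulse or on the delays. For bounded two-sided streams, no periodic scheme attains it. Under the band condition, one additional channel is necessary and sufficient, and it also provides stability. Time-varying waveforms attain the exact rate whenever recovery is possible at all.

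Theorem 1 comes with an explicit decoder. Theorems 3 and 4 do not provide efficient algorithms, no stability is claimed in Theorem 4, and we have not studied numerical performance. Two questions remain open. The first is whether $2L+1$ channels suffice for identifiable pulses that violate the band condition. The second is for which pulses $2L$ channels with overlapping kernels can recover two-sided streams with square-summable amplitudes.

## References

[1] K. Gedalyahu, R. Tur, and Y. C. Eldar, "Multichannel sampling of pulse streams at the rate of innovation," *IEEE Trans. Signal Process.*, vol. 59, no. 4, 2011; arXiv:1004.5070.

[2] M. Vetterli, P. Marziliano, and T. Blu, "Sampling signals with finite rate of innovation," *IEEE Trans. Signal Process.*, vol. 50, no. 6, 2002.

[3] P. L. Dragotti, M. Vetterli, and T. Blu, "Sampling moments and reconstructing signals of finite rate of innovation: Shannon meets Strang–Fix," *IEEE Trans. Signal Process.*, vol. 55, no. 5, 2007.

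[4] R. Tur, Y. C. Eldar, and Z. Friedman, "Innovation rate sampling of pulse streams with application to ultrasound imaging," *IEEE Trans. Signal Process.*, vol. 59, no. 4, 2011.

[5] J. Kusuma and V. K. Goyal, "Multichannel sampling of parametric signals with a successive approximation property," in *Proc. IEEE ICIP*, 2006.

[6] K. Gedalyahu and Y. C. Eldar, "Time-delay estimation from low-rate samples: A union of subspaces approach," *IEEE Trans. Signal Process.*, vol. 58, no. 6, 2010.

[7] J. Oñativia, J. A. Urigüen, and P. L. Dragotti, "Sequential local FRI sampling of infinite streams of Diracs," in *Proc. IEEE ICASSP*, 2013.

[8] T. Michaeli and Y. C. Eldar, "Xampling at the rate of innovation," *IEEE Trans. Signal Process.*, vol. 60, no. 3, 2012; arXiv:1105.3326.

[9] Q. Sun, "Localized nonlinear functional equations and two sampling problems in signal processing," *Adv. Comput. Math.*, vol. 40, 2014; arXiv:1304.2664.

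[10] Y. M. Lu and M. N. Do, "A theory for sampling signals from a union of subspaces," *IEEE Trans. Signal Process.*, vol. 56, no. 6, 2008.

[11] E. C. Titchmarsh, "The zeros of certain integral functions," *Proc. London Math. Soc.* (2), vol. 25, 1926.

[12] M. Unser and T. Blu, "Cardinal exponential splines: Part I—Theory and filtering algorithms," *IEEE Trans. Signal Process.*, vol. 53, no. 4, 2005.

[13] K. Gröchenig, *Foundations of Time-Frequency Analysis*. Birkhäuser, 2001.

[14] A. Beurling, *The Collected Works of Arne Beurling, Vol. 2: Harmonic Analysis*. Birkhäuser, 1989.

[15] D. L. Donoho, "Superresolution via sparsity constraints," *SIAM J. Math. Anal.*, vol. 23, no. 5, 1992.

[16] V. Vlačić, C. Aubel, and H. Bölcskei, "Beurling-type density criteria for system identification," arXiv:2101.09341, 2021.
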